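\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{\bf Relaxed strong edge coloring of graphs with bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is \emph{$(0,t)$-relaxed strong} if every color class is a matching in which each edge is at distance $2$ from at most $t$ others. For $t=1$ and maximum degree $\Delta\ge3$, Lin and Lin proved that $\Delta^2-1$ colors suffice. They conjectured that half of the Erd\H{o}s--Ne\v{s}et\v{r}il bound, rounded up, is enough.

We disprove this conjecture for every $\Delta\ge3$. Our main result is that its leading term is nevertheless correct for graphs of bounded clique number, and that the same holds for every $t$: for fixed $r$ and $t$, every $K_r$-free graph has a $(0,t)$-relaxed strong edge coloring with $(\frac54+o(1))\Delta^2/(t+1)$ colors. For bipartite graphs, $\frac54$ can be replaced by $1$. Both bounds are asymptotically sharp. They follow from a transfer theorem, which divides by $t+1$ any quadratic bound on the strong chromatic index that holds throughout a hereditary class of $K_r$-free graphs. For $t\ge26$, the restriction on cliques cannot be removed.
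\end{abstract}

\section{Introduction}\label{sec:1}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, $\Delta$ for the maximum degree, and $[1,k]$ for $\{1,\dots,k\}$. Two distinct edges are at \emph{distance $1$} if they share an end, and at \emph{distance $2$} if they are disjoint and some edge meets both.

In a \emph{strong edge coloring} of $G$, edges at distance $1$ or $2$ get different colors. The least number of colors needed is the \emph{strong chromatic index} $\chi'_s(G)$. Put
\[
F(\Delta)=\Delta^2+\lfloor\Delta/2\rfloor^2\le\tfrac54\Delta^2 .
\]
A suitable blow-up of $C_5$ has $F(\Delta)$ edges, any two at distance at most $2$, and Erd\H{o}s and Ne\v{s}et\v{r}il \cite{E} conjectured that $\chi'_s(G)\le F(\Delta)$ always holds. For large $\Delta$, the trivial coefficient $2$ of $\Delta^2$ was first lowered by Molloy and Reed \cite{MR}. Later values include $1.772$ \cite{HJK}, $1.73$ \cite{DHJKV} and $1.3332$ \cite{W}. Very recently, Lu, Qiao, Ying and Song \cite{LQYS} proved the clique version of the conjecture, and Cheng and Wang gave a computer-assisted proof of the following.

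\begin{theorem}[Cheng and Wang \cite{CW}]\label{thm:CW}
Every graph $G$ with maximum degree $\Delta\ge1275$ satisfies $\chi'_s(G)\le F(\Delta)$.
\end{theorem}

For bipartite graphs, Luo, Yu and Zhou \cite{LYZ} proved that $\chi'_s(G)\le(1+o(1))\Delta^2$.

It is natural to ask how many colors are saved when a few violations are tolerated. Motivated by channel assignment, He and Lin \cite{HL} introduced relaxed strong edge colorings. An edge coloring is \emph{$(0,t)$-relaxed strong} if edges at distance $1$ get different colors and each edge has the same color as at most $t$ edges at distance $2$ from it. The least number of colors in such a coloring is denoted by $\chi'_{(0,t)}(G)$. Each color class splits greedily into $t+1$ induced matchings, so
\begin{equation}\label{eq:split}
\chi'_{(0,t)}(G)\ge\frac{\chi'_s(G)}{t+1}.
\end{equation}
In the other direction, a classical argument of Lov\'asz \cite{Lo} gives
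\begin{equation}\label{eq:lovasz}
\chi'_{(0,t)}(G)\le\frac{2\Delta^2}{t+1}+2\Delta:
\end{equation}
among the proper edge colorings with this many colors, take one with the fewest equally colored pairs at distance $2$.

For $t=1$, Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{LMS} obtained $\chi'_{(0,1)}(G)\le\Delta^2$ in their study of semistrong edge coloring, and Lin and Lin \cite{LL} improved this to $\Delta^2-1$ for $\Delta\ge3$. To our knowledge, the leading coefficient in \eqref{eq:lovasz} has not been improved for any $t\ge1$, even for triangle-free graphs. Lin and Lin expected that a single tolerated violation halves the Erd\H{o}s--Ne\v{s}et\v{r}il bound.

\begin{conjecture}[Lin and Lin \cite{LL}]\label{conj}
If $G\ne C_7$ is connected and has maximum degree $\Delta$, then $\chi'_{(0,1)}(G)\le\lceil F(\Delta)/2\rceil$.
\end{conjecture}

We first show that this fails for every $\Delta\ge3$.

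\begin{theorem}\label{thm:counter}
For every $\Delta\ge3$ there is a connected triangle-free graph $G$ with maximum degree $\Delta$ such that
\[
\chi'_{(0,1)}(G)\ge\tfrac12\bigl(F(\Delta)+\lceil\Delta/2\rceil\bigr)>\lceil F(\Delta)/2\rceil .
\]
\end{theorem}

The excess here is linear in $\Delta$. Our main result says that the conjectured coefficient $\frac58$ is correct whenever the clique number is bounded, and it determines the coefficient for every other $t$ as well.

\begin{theorem}\label{thm:main}
Fix integers $r\ge3$ and $t\ge0$. Every $K_r$-free graph $G$ with maximum degree $\Delta$ satisfies
\[
\chi'_{(0,t)}(G)\le\Bigl(\frac54+o(1)\Bigr)\frac{\Delta^2}{t+1}\qquad(\Delta\to\infty).
\]
If $G$ is bipartite, then $\chi'_{(0,t)}(G)\le(1+o(1))\Delta^2/(t+1)$.
\end{theorem}

By \eqref{eq:split}, the blow-ups of $C_5$ and the graphs $K_{\Delta,\Delta}$ show that both bounds are asymptotically sharp. We deduce them from the following transfer theorem, whose proof does not use \cite{CW} or \cite{LYZ}.

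\begin{theorem}\label{thm:transfer}
Let $r\ge3$ and $t\ge0$ be integers and let $\eps_0>0$. For every sufficiently large integer $d$ there is $\Delta_0$ with the following property. Let $G$ be a $K_r$-free graph with maximum degree $\Delta\ge\Delta_0$. If every induced subgraph of $G$ with maximum degree at most $d$ has strong chromatic index at most $\kappa d^2$, then
\[
\chi'_{(0,t)}(G)\le\Bigl(\frac{\kappa}{t+1}+\eps_0\Bigr)\Delta^2 .
\]
\end{theorem}

Adding a disjoint star turns a graph of maximum degree at most $d$ into one of maximum degree exactly $d$. So we may take $\kappa=\frac54$ by Theorem~\ref{thm:CW}, and $\kappa=1+\eps_0$ for bipartite graphs by \cite{LYZ}. This gives Theorem~\ref{thm:main}.

Finally, some restriction on cliques is necessary.

\begin{theorem}\label{thm:cliques}
Let $k\ge2$ and $t\ge0$ be integers, and let $\Delta\ge2k$ be a multiple of $k$. There is a $\Delta$-regular graph $G$ with
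\[
\chi'_{(0,t)}(G)\ge\frac{(2k-1)^2}{2k^2(t+2k-1)}\,\Delta^2 .
\]
\end{theorem}

\noindent{\bf Remark 1.} For $k=4$ and $t\ge26$, this coefficient exceeds $\frac{5}{4(t+1)}$. For $k=\lceil\sqrt t\,\rceil$ it equals $(2-O(t^{-1/2}))/(t+1)$. Thus, for large $t$, the bound \eqref{eq:lovasz} is nearly optimal over all graphs, while excluding any fixed clique lowers its constant from $2$ to $\frac54$.

\medskip
\noindent{\bf Remark 2.} Several of our tools come from earlier work. Dense spots are taken from Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi \cite{HKPSSS}, and Lemma~\ref{lem:cells} is a local form of Szemer\'edi's energy increment argument \cite{Sz}. Section~\ref{sec:4} follows the method of random partial colorings of Molloy \cite{M} and Bernshteyn \cite{B}, which builds on Shearer \cite{Sh}; see also \cite{BKNP,DKPS}. Conditioning on a set being uncolored is also used in \cite{CW}. Colorings like those of Lemma~\ref{lem:blocks} were studied by Loh and Sudakov \cite{LS} when the degree between blocks is smaller than the block size. We need it to be an arbitrary multiple of the block size.

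\medskip
Section~\ref{sec:2} contains the two constructions. Section~\ref{sec:3} fixes notation and decomposes the edge set, and Section~\ref{sec:4} proves two lemmas on vertex coloring. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:5}. Section~\ref{sec:6} lists what remains open.

\section{The proofs of the two lower bounds}\label{sec:2}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $a=\lceil\Delta/2\rceil$ and $b=\lfloor\Delta/2\rfloor$. Take disjoint independent sets with
\[
|V_1|=|V_2|=a+1,\qquad |V_3|=|V_5|=b,\qquad |V_4|=b-1 .
\]
Join $V_i$ completely to $V_{i+1}$ for every $i$ modulo $5$, and then delete a perfect matching between $V_1$ and $V_2$. (For $\Delta=3$ this gives the cube.) The resulting graph $G$ is connected and triangle-free. The vertices of $V_4$ have degree $2b\le\Delta$, and all others have degree $\Delta$. Moreover,
\[
|E(G)|=a(a+1)+2b(a+1)+2b(b-1)=F(\Delta)+a .
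\]

For an edge $e=uv$, put $G_e=G-(N(u)\cup N(v))$. We check that $G_e$ never has two disjoint edges.
\begin{itemize}
\item If $e$ joins $V_1$ to $V_2$, then $G_e$ consists of $V_4$, one vertex of $V_1$ and one vertex of $V_2$. It has at most one edge.
\item If $e$ joins $V_2$ to $V_3$, then $G_e$ consists of $V_5$ and one vertex of $V_1$. It is a star.
\item If $e$ joins $V_3$ to $V_4$, then $G_e$ consists of $V_1$. It has no edges.
\end{itemize}
The other two cases are symmetric.

Suppose that three edges share a color in a $(0,1)$-relaxed strong edge coloring. They are disjoint, and at most one of the three pairs is at distance $2$. So for one of them, say $e$, the other two lie in $G_e$, a contradiction. Hence $\chi'_{(0,1)}(G)\ge|E(G)|/2$. The strict inequality in the theorem holds since $a\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By \cite{FLSUW}, there is a bipartite graph of girth at least $10$ in which the vertices on one side (\emph{points}) have degree $k$ and those on the other side (\emph{lines}) have degree $\Delta/k+1$. Let $G$ be the graph on the points in which two points are adjacent if they lie on a common line. It is $\Delta$-regular. If there are $N$ lines, then $|E(G)|\ge N\Delta^2/(2k^2)$.

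Each edge of $G$ meets exactly $2k-1$ lines. Two disjoint edges meet at most one common line, since two common lines would give a cycle of length at most $8$ in the bipartite graph. Let $M$ be a color class of a $(0,t)$-relaxed strong edge coloring, and let $m_\ell$ count the edges of $M$ meeting the line $\ell$. Any two of these $m_\ell$ edges are at distance $2$. Therefore
\[
\sum_\ell m_\ell=(2k-1)|M|\qquad\text{and}\qquad\sum_\ell m_\ell(m_\ell-1)\le t|M| .
\]
The Cauchy--Schwarz inequality gives $(2k-1)^2|M|\le N(t+2k-1)$. Dividing $|E(G)|$ by the resulting bound on $|M|$ proves the theorem.
\end{proof}

\section{Preliminaries and notation}\label{sec:3}

We use two standard probabilistic tools.

\emph{The local lemma}, in its lopsided form \cite{ES}. Consider finitely many events. Suppose that for each of them, say $B$, we can set aside at most $g$ others so that $B$ has probability at most $\pi$ conditional on the non-occurrence of any collection of the remaining ones. If $3\pi(g+1)\le1$, then with positive probability no event occurs.

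\emph{McDiarmid's inequality} \cite{McD}. If $Y$ is a function of $m$ independent variables, each of which affects $Y$ by at most $c$, then $\PP(Y\le\EE Y-u)\le\exp(-2u^2/(mc^2))$ for $u>0$.

\medskip
In the rest of this section, $G$ is a $K_r$-free graph with maximum degree $\Delta$. For an edge $e=uv$, let $W(e)=N(u)\cup N(v)$. An edge $f$ \emph{conflicts} with $e$, written $e\sim f$, if it has an end in $W(e)$. Thus $e\sim f$ means that $e$ and $f$ are equal or at distance $1$ or $2$. The set $\Gamma(e)=\{f:f\sim e\}$ has at most $2\Delta^2$ elements. For edge sets $S$ and $S'$, let $c(S,S')$ count the pairs $(e,f)\in S\times S'$ with $e\sim f$. If both sets are nonempty, put
\[
\rho(S,S')=\frac{c(S,S')}{|S||S'|},\qquad \rho(e,S')=\rho(\{e\},S').
\]

An edge set $B$ is \emph{$\mu$-thin} if every set of at most $4\Delta$ vertices contains both ends of at most $\mu\Delta^2$ edges of $B$. The next lemma is the only place where $K_r$-freeness is used.

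\begin{lemma}\label{lem:count}
If $B$ is $\mu$-thin and $|B|\le2\Delta^2$, then at most $r^32^r\mu\Delta^{2r}$ sequences $(f_1,\dots,f_r)\in B^r$ consist of pairwise conflicting edges.
\end{lemma}
\begin{proof}
Take such a sequence, and suppose that no $f_i$ has both ends in $\bigcup_{j\ne i}W(f_j)$. Then the edges are disjoint, and each $f_i$ has exactly one end $v_i$ in this union. An edge joining $f_i$ to $f_j$ must be $v_iv_j$, so $v_1,\dots,v_r$ form a clique, a contradiction.

Hence some $f_i$ lies inside $W(f_j)\cup W(f_k)$ with $j,k\ne i$. There are at most $r^3$ choices of the indices, at most $(2\Delta^2)^{r-1}$ choices of the terms other than $f_i$, and then at most $\mu\Delta^2$ choices of $f_i$.
\end{proof}

Given $\theta\in(0,1)$, fix a maximal family of edge-disjoint nonempty subgraphs of $G$, each with at most $4\Delta$ vertices and minimum degree at least $\theta\Delta$. We call them \emph{spots} and identify them with their edge sets. A spot has between $\theta^2\Delta^2/2$ and $2\Delta^2$ edges, and a vertex lies in at most $1/\theta$ spots.

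\begin{lemma}\label{lem:spots}
$(1)$ The edges that lie in no spot form a $4\theta$-thin set.

$(2)$ If $B$ is contained in the union of the spots and $|B\cap P|\le\eta|P|$ for every spot $P$, then $B$ is $(4\sqrt\eta/\theta)$-thin.
\end{lemma}
\begin{proof}
Let $W$ be a set of at most $4\Delta$ vertices. By maximality, the edges inside $W$ that lie in no spot contain no subgraph of minimum degree at least $\theta\Delta$. So there are at most $\theta\Delta|W|$ of them, which proves (1).

For (2), let $w_P=|V(P)\cap W|$, so that $\sum_Pw_P\le4\Delta/\theta$. The number of edges of $B\cap P$ inside $W$ is at most $\min\{w_P^2/2,\,2\eta\Delta^2\}\le w_P\sqrt\eta\,\Delta$. Now sum over $P$.
\end{proof}

Given $\zeta,\xi>0$, a pair $(Q,Q')$ of nonempty edge sets, possibly equal, is \emph{close} if $\rho(Q,Q')\ge\zeta$. It is \emph{regular} if
\[
\bigl|c(S,S')-\rho(Q,Q')|S||S'|\bigr|\le\xi|Q||Q'|\qquad\text{for all }S\subseteq Q,\ S'\subseteq Q'.
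\]

\begin{lemma}\label{lem:cells}
For all $\theta,\eps,\zeta,\xi\in(0,1)$ and every positive integer $R$, there is $\delta>0$, independent of $G$, with the following property. There are partitions $\mathcal Q_1,\dots,\mathcal Q_R$ of the union of the spots, where $\mathcal Q_1$ is the partition into spots and each partition refines the previous one. Some classes of $\mathcal Q_i$ are designated as the \emph{cells of level $i$}, and the following hold.

$(1)$ Every cell has at least $\delta\Delta^2$ edges. For each $i$ and each spot $P$, the cells of level $i$ cover all but at most $\eps|P|$ edges of $P$.

$(2)$ For a cell $Q$ of level $i$, let $\iota_i(Q)$ be the total size of the cells $Q'$ of level $i$ such that $(Q,Q')$ is close and not regular. Then, for each spot $P$,
\[
\sum_{i=1}^R\ \sum_{\substack{Q\subseteq P\\ Q\text{ a cell of level }i}}|Q|\,\iota_i(Q)\le\frac{2\Delta^2|P|}{\xi^2}.
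\]
\end{lemma}
\begin{proof}
Suppose that $\mathcal Q_i$ has been defined and has at most $N_i$ classes in each spot, where $N_1=1$. Declare a class in a spot $P$ to be a cell if its size is at least $\eps|P|/N_i$. This gives (1) at level $i$ with $\delta_i=\eps\theta^2/(2N_i)$.

Since $|\Gamma(e)|\le2\Delta^2$, a cell is close to at most $2/(\zeta\delta_i)$ cells. For every ordered pair of cells that is close and not regular, choose sets $S,S'$ witnessing this. Let $\mathcal Q_{i+1}$ be the refinement of $\mathcal Q_i$ by all the chosen sets. We may take $N_{i+1}=2^{4/(\zeta\delta_i)}N_i$. Continue up to $\mathcal Q_{R+1}$, and put $\delta=\delta_R$.

For a spot $P$, let $\Phi_i=\sum|Q||Q'|\rho(Q,Q')^2$, summed over $Q,Q'\in\mathcal Q_i$ with $Q\subseteq P$. Then $0\le\Phi_i\le2\Delta^2|P|$. The pair $(Q,Q')$ contributes
\[
\sum_{A,A'}|A||A'|\bigl(\rho(A,A')-\rho(Q,Q')\bigr)^2\ge0
\]
to $\Phi_{i+1}-\Phi_i$, where $A\subseteq Q$ and $A'\subseteq Q'$ range over $\mathcal Q_{i+1}$. If witnesses $S,S'$ were chosen for $(Q,Q')$, then by the Cauchy--Schwarz inequality the terms with $A\subseteq S$ and $A'\subseteq S'$ sum to at least $\xi^2|Q||Q'|$. Summing over $i$ gives (2).
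\end{proof}

\section{Two lemmas on vertex coloring}\label{sec:4}

The aim of this section is to prove Lemmas~\ref{lem:sparse} and~\ref{lem:blocks}. Let $H$ be a graph. For $A\subseteq V(H)$, let $N[A]$ consist of $A$ and all neighbors of its vertices. A \emph{partial $n$-coloring} of $H$ is a proper coloring of some of its vertices with colors from $[1,n]$. A color is \emph{free} at $v$ if no neighbor of $v$ has it.

For $0<\lambda\le1$, let $\phi$ be the random partial $n$-coloring in which a coloring with $k$ colored vertices has probability proportional to $\lambda^k$. We condition only on events of positive probability. We begin with two properties of $\phi$.

\begin{lemma}\label{lem:occ}
For all integers $r\ge3$, $\ell\ge2$ and every $\beta>0$, there is $\gamma=\gamma(r,\ell,\beta)\in(0,1)$ such that the following holds. Let $L\subseteq V(H)$ contain at most $\lambda^{-r}$ copies of $K_r$, let $c$ be a color, and let $X$ count the vertices of $L$ with color $c$. If the event $\mathcal E$ is determined by the restriction of $\phi$ to $V(H)\setminus L$, then
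\[
\PP(X=0\mid\mathcal E)\ge\gamma\bigl(\PP(X<\ell\mid\mathcal E)-\beta\bigr).
\]
\end{lemma}
\begin{proof}
Let $s$ be the Ramsey number of $K_r$ versus an independent set of size $\ell$. Choose $y_0\ge s$ with $2^s(r/y_0)^r\le\frac12$ and $2^{s+1}\ell^{\ell+1}/y_0\le\beta$, and put $\gamma=\exp(-y_0)$.

Let $\phi'$ be obtained from $\phi$ by erasing the color $c$ on $L$. It suffices to prove the inequality conditional on $\phi'$. Let $Y$ be the set of vertices of $L$ that are uncolored in $\phi'$ and at which $c$ is free in $\phi'$. The vertices of $L$ with color $c$ in $\phi$ form an independent set $I\subseteq Y$, chosen with probability proportional to $\lambda^{|I|}$. Put $y=\lambda|Y|$. If $y\le y_0$, then $I$ is empty with probability at least $(1+\lambda)^{-|Y|}\ge\gamma$, and we are done.

Suppose that $y>y_0$. A random $s$-subset of $Y$ contains $K_r$ with probability at most $2^s\lambda^{-r}/\binom{|Y|}{r}\le2^s(r/y)^r\le\frac12$. Otherwise it contains an independent $\ell$-set. So at least a $2^{-s-1}$ fraction of the $\ell$-subsets of $Y$ are independent, and their total weight is at least $2^{-s-1}(y/\ell)^\ell$. The sets of size less than $\ell$ have total weight at most $\ell y^{\ell-1}$. Hence $|I|<\ell$ with probability at most $\beta$, and the right side of the inequality is not positive.
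\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $K\ge1$ and $\eps,\gamma\in(0,1]$. Put $\Lambda=4^{(K+1)/\eps}/\gamma$ and $\lambda=\Lambda/n$, where $n$ is sufficiently large. Let $H$ have maximum degree at most $Kn$. Let $\mathcal A$ be a family of vertex sets of size at most $Kn$, with each vertex in at most $Kn$ of them. Assume the following.
\begin{itemize}
\item[$(*)$] Let $A\in\mathcal A$ and $T\subseteq A$ with $|T|\ge\eps n/2$. Conditional on $T$ being uncolored and on any restriction of $\phi$ to $V(H)\setminus N[A]$, the expected number of pairs $(v,c)$ with $v\in T$ and $c$ free at $v$ is at least $\gamma n|T|$.
\end{itemize}
Then some partial $n$-coloring leaves fewer than $\eps n$ vertices of each $A\in\mathcal A$ uncolored.
\end{lemma}
\begin{proof}
Fix $A$ and condition on $\phi$ outside $N[A]$. For $T\subseteq A$, let $\pi(T)$ be the probability that $T$ is uncolored. If $|T|\ge\eps n/2$ and $\pi(T)>0$, then by $(*)$ some $v\in T$ has on average at least $\gamma n$ free colors when $T$ is uncolored. Giving $v$ a free color multiplies the probability of a coloring by $\lambda$, so
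\[
\pi(T\setminus\{v\})\ge\lambda\gamma n\,\pi(T)=\Lambda\gamma\,\pi(T).
\]
Starting from $|T|=\lceil\eps n\rceil$, we can apply this at least $\eps n/2$ times. Thus $\pi(T)\le(\Lambda\gamma)^{-\eps n/2}=2^{-(K+1)n}$. By a union bound, the event $B_A$ that $A$ has at least $\eps n$ uncolored vertices has conditional probability at most $2^{-n}$.

The conditioning determines $B_{A'}$ unless $A'$ meets $N[A]$, which happens for $O(n^3)$ sets $A'$. The local lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sparse}
For all $r\ge3$ and $K\ge1$, there is $\tau>0$ such that the following holds for all large $n$. If $H$ has maximum degree at most $Kn$ and every neighborhood contains at most $\tau n^r$ copies of $K_r$, then $\chi(H)\le2n$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil2K\rceil$ and $\gamma_0=\gamma(r,\ell,\frac14)$. We apply Lemma~\ref{lem:gibbs} to the family of all neighborhoods, with $\eps=1$ and $\gamma=\gamma_0/4$. Put $\tau=\Lambda^{-r}$.

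To verify $(*)$, take $v\in T$ and $L=N(v)\setminus T\subseteq N[A]$. In every coloring, at least $n/2$ colors occur fewer than $\ell$ times on $L$. Summing Lemma~\ref{lem:occ} over all colors, we see that the expected number of free colors at $v$ is at least $\gamma_0(n/2-n/4)=\gamma n$.

So there is a partial $n$-coloring in which every vertex has fewer than $n$ uncolored neighbors. It can be completed greedily with $n$ new colors.
\end{proof}

In the next lemma the order of the quantifiers matters: $\sigma$ does not depend on $K$, and $\tau$ does not depend on $h$.

\begin{lemma}\label{lem:blocks}
Let $r\ge3$, $\eps\in(0,1)$ and $D\ge2$, and put $\sigma=\eps\exp(-D^2)/32$. For every $K\ge1$ there is $\tau>0$, and then for every $h\ge1$ there is $\xi_0>0$, such that the following holds for all large $n$. Let $H$ have maximum degree at most $Kn$, and let $V(H)$ be partitioned into cliques of size at most $n$, called \emph{blocks}. Suppose that each block $A$ has a list of at most $h$ other blocks $A_1,A_2,\dots$, its \emph{partners}, with these properties.
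\begin{itemize}
\item[\rm(H1)] There are numbers $\rho_i\in[0,1-1/D]$ with $\sum_i\rho_i\le D$ such that any $S\subseteq A$ and $S'\subseteq A_i$ are joined by at most $\rho_i|S||S'|+\xi_0n^2$ edges.
\item[\rm(H2)] For each $v\in A$, the neighbors of $v$ outside $A$ and its partners can be split into a set of size at most $\sigma n$ and a set $L(v)$ containing at most $\tau n^r$ copies of $K_r$.
\end{itemize}
Then some partial $n$-coloring of $H$ leaves fewer than $\eps n$ vertices of each block uncolored.
\end{lemma}
\begin{proof}
Let $\ell=\lceil K/\sigma\rceil$ and $\gamma_0=\gamma(r,\ell,\sigma)$. We apply Lemma~\ref{lem:gibbs} to the family of blocks, with $\gamma=\gamma_0\sigma$. Put $\tau=\Lambda^{-r}$, and choose $\xi_0$ so that
\[
h(1+\Lambda)^h\Lambda\sqrt{\xi_0}\le\tfrac12\qquad\text{and}\qquad h\sqrt{\xi_0}\le\tfrac14\eps\exp(-D^2).
\]
Let $A$ and $T$ be as in $(*)$. We condition further on the coloring of $A$, so that only $Z=N[A]\setminus A$ remains random. Let $C$ be the set of colors not used on $A$. Then $|C|\ge|T|\ge\eps n/2$.

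We first deal with the partners. Fix $c\in C$, and let $T_c$ be the set of vertices of $T$ with no neighbor of color $c$ in a partner of $A$. Each $A_i\cap Z$ has at most one vertex of color $c$; call it $z_i$ if it exists. Put $S_0=T$. Let $S_i=S_{i-1}\setminus N(z_i)$ if $z_i$ exists, and $S_i=S_{i-1}$ otherwise. The last of these sets is $T_c$.

Call a vertex of $A_i$ \emph{exceptional} for $S\subseteq A$ if it has more than $\rho_i|S|+\sqrt{\xi_0}\,n$ neighbors in $S$. By (H1), there are at most $\sqrt{\xi_0}\,n$ such vertices. Any $k$ given vertices of $Z$ all have color $c$ with probability at most $\lambda^k$, as one sees by uncoloring them. Take a union bound over $i$, over the possibilities for $z_1,\dots,z_{i-1}$ (which determine $S_{i-1}$), and over the exceptional vertices. The probability that some $z_i$ is exceptional for $S_{i-1}$ is at most
\[
h(1+\lambda n)^h\lambda\sqrt{\xi_0}\,n\le\tfrac12 .
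\]
If no $z_i$ is exceptional, then, since $1-x\ge\exp(-Dx)$ for $0\le x\le1-1/D$,
\[
|T_c|\ge|T|\prod_i(1-\rho_i)-h\sqrt{\xi_0}\,n\ge\tfrac12\exp(-D^2)|T| .
\]
Hence the expected number of pairs $(v,c)$ with $c\in C$ and $v\in T_c$ is at least $\frac14\exp(-D^2)|C||T|\ge4\sigma n|T|$.

Now we deal with the other neighbors. For $v\in T$ and $c\in C$, let $\mathcal E_{v,c}$ be the event that no neighbor of $v$ outside $L(v)$ has color $c$. Let $X_{v,c}$ count the vertices of color $c$ in $L(v)$. For each $v$, at most $\sigma n$ colors occur on the small set in (H2), and at most $Kn/\ell\le\sigma n$ colors have $X_{v,c}\ge\ell$. Therefore
\[
\sum_{v\in T}\sum_{c\in C}\PP(\mathcal E_{v,c}\text{ and }X_{v,c}<\ell)\ge2\sigma n|T| .
\]
Since $L(v)\subseteq Z$, Lemma~\ref{lem:occ} applies and gives
\[
\sum_{v\in T}\sum_{c\in C}\PP(\mathcal E_{v,c}\text{ and }X_{v,c}=0)\ge\gamma_0(2\sigma-\sigma)n|T|=\gamma n|T| .
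\]
For each pair counted on the left, $c$ is free at $v$. This proves $(*)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:transfer}}\label{sec:5}

Put $q=t+1$. We may assume that $\eps_0\le1$ and, by the greedy bound, that $\kappa\le2$.

Here is the idea. A random induced subgraph of $G$ with degrees at most $d$ has a strong edge coloring with $\kappa d^2$ colors. We replace each of its edges by about $qn$ random edges from the same cell, where $n$ is a large constant. By Lemma~\ref{lem:blocks}, nearly all of these can be colored with $n$ colors so that each color occurs at most $q$ times in each sample, and equally colored edges conflict only if the edges they replace do. The product of the two colorings gains the factor $q$. Repeating this colors almost all of every spot. The remaining edges form a thin set, which needs few colors.

We start with the remaining edges, because they determine $\theta$.

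\begin{claim}\label{cl:thin}
There is $\theta=\theta(r,\eps_0)\in(0,1)$ such that, for large $\Delta$, every $5\theta$-thin set $B\subseteq E(G)$ can be colored with at most $\eps_0\Delta^2/2$ colors so that distinct conflicting edges get different colors.
\end{claim}
\begin{proof}
The graph of conflicts on $B$ has maximum degree at most $2\Delta^2$. By Lemma~\ref{lem:count}, each of its neighborhoods contains at most $5r^32^r\theta\Delta^{2r}$ copies of $K_r$. For small $\theta$, Lemma~\ref{lem:sparse} applies with $n=\lfloor\eps_0\Delta^2/4\rfloor$ and $K=9/\eps_0$.
\end{proof}

\paragraph{The constants.} We choose the other constants in the following order.
\begin{enumerate}
\item Let $\eps$ be the reciprocal of an integer, with $10\eps\le\eps_0$ and $4\sqrt{21\eps}\le\theta^2$.
\item Let $d$ be any integer so large that every binomial variable with mean at most $(1-\eps)d$ is at least $d$ with probability at most $\eps/2$.
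\item Put $D=5qd^2/\eps$, take $\sigma$ from Lemma~\ref{lem:blocks}, and put $J=\lceil2qD/(\sigma\eps^2)\rceil$.
\item Put $\eta_1=1$. Given $\eta_j$ with $j\in[1,J]$, put
\[
k_j=\lceil D/(\eps^2\eta_j)\rceil,\qquad M_j=\eps^{-k_j},\qquad K_j=3qd^2M_j^2/\eps^4 .
\]
Let $\tau_j$ be given by Lemma~\ref{lem:blocks} for $K_j$. Choose $\eta_{j+1}\in(0,\eta_j)$ sufficiently small in terms of all previous constants.
\item Choose $\zeta\in(0,1)$ so that $\nu_j:=M_jk_j\zeta/(\eps^2\eta_j)\le\min\{\eta_{j+1},\eps^3/2\}$ for all $j\in[1,J]$.
\item Put $h=D/\zeta$, and let $\xi_0$ be valid in Lemma~\ref{lem:blocks} for $h$ and every $K_j$. Choose $\xi$ sufficiently small, and then a sufficiently large multiple $n$ of $1/\eps$.
\item Let $I\ge\max\{5/\eps^3,\,2d^2/(\eps\xi^2)\}$ be a multiple of $1/\eps$, and put $R=(1-\eps)I$.
\end{enumerate}
Finally, let $\Delta$ be sufficiently large, and put $p=(1-\eps)d/\Delta$. Asymptotic notation refers to $\Delta\to\infty$ with all the constants fixed. We fix the spots of $G$, and the partitions and cells given by Lemma~\ref{lem:cells}.

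\paragraph{One trial.} Until the end of Claim~\ref{cl:round}, we fix a level $i$, and ``cell'' means a cell of this level. We also fix a \emph{target} $T_Q\subseteq Q$ with $|T_Q|\ge\eps|Q|$ for every cell $Q$. For an edge $a$ lying in a cell, $Q_a$ denotes that cell and $T_a$ its target. For every edge $e$,
\begin{equation}\label{eq:load}
p^2\sum_Q|Q|\,\rho(e,T_Q)\le\frac{p^2|\Gamma(e)|}{\eps}\le D .
\end{equation}

Let $j\in[1,J]$ and $n'=qnM_j/\eps$. A \emph{trial of type $j$} consists of three steps, with independent random choices.

\emph{Step 1.} Put each vertex of $G$ into a set $U$ with probability $p$. An \emph{anchor} is an edge of $G[U]$ that lies in a cell.

\emph{Step 2.} Declare each edge of $G$ to be \emph{off} with probability $\eps$. For an anchor $a$ and $e\in T_a$, define
\[
\mathcal K(a,e)=\{b: b\text{ is an anchor},\ b\not\sim a,\ (Q_a,Q_b)\text{ is not close},\ \rho(e,T_b)\ge\eta_j\}.
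\]
Put $x(a,e)=\eps^{-|\mathcal K(a,e)|}$ if $\mathcal K(a,e)$ has at most $k_j$ members and all of them are off. Otherwise put $x(a,e)=0$.

\emph{Step 3.} For every ordered pair $(a,e)$ of edges in a common cell, choose $\omega(a,e)$ uniformly from the real interval $(0,1)$. For each anchor $a$, put
\[
S_a=\Bigl\{e\in T_a:\omega(a,e)<\frac{qn\,x(a,e)}{|T_a|}\Bigr\},\qquad
\widehat S_a=\Bigl\{e\in Q_a:\omega(a,e)<\frac{n'}{|Q_a|}\Bigr\}.
\]

Since $x(a,e)\le M_j$, we have $S_a\subseteq\widehat S_a$. The uniform samples $\widehat S_a$ will serve for upper estimates. Given $U$, the mean of $x(a,e)$ is $1$ if $|\mathcal K(a,e)|\le k_j$, and $0$ otherwise. The weights are also nearly uncorrelated.

\begin{claim}\label{cl:cov}
Fix $U$. For any anchors $a,b$, possibly equal, and any $e\in T_a$,
\[
\sum_{f\in T_b}\max\bigl\{0,\operatorname{Cov}(x(a,e),x(b,f))\bigr\}\le\nu_j|T_b| .
\]
\end{claim}
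\begin{proof}
We may assume that $|\mathcal K(a,e)|\le k_j$. Each covariance is at most $M_j$, and it vanishes if $\mathcal K(a,e)$ and $\mathcal K(b,f)$ are disjoint. Suppose that an anchor $g$ belongs to $\mathcal K(b,f)$ for some $f$. Then $(Q_b,Q_g)$ is not close, so $\rho(T_b,T_g)\le\zeta/\eps^2$. Thus $g\in\mathcal K(b,f)$ for at most $\zeta|T_b|/(\eps^2\eta_j)$ edges $f\in T_b$. Now sum over $g\in\mathcal K(a,e)$.
\end{proof}

Let $H_0$ be the graph whose vertices are the pairs $(a,e)$ with $a$ an anchor and $e\in S_a$. Distinct vertices $(a,e)$ and $(b,f)$ are adjacent if $a=b$, or if $a\not\sim b$ and $e\sim f$. A neighbor $(b,f)$ of $(a,e)$ with $b\ne a$ is called \emph{medium} if $\eta_{j+1}\le\rho(e,T_b)<\eta_j$, and \emph{light} if $\rho(e,T_b)<\eta_{j+1}$. The vertex $(a,e)$ is \emph{faulty} if at least one of the following holds:
\begin{itemize}
\item[(F1)] its degree in $H_0$ exceeds $K_jn$;
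\item[(F2)] it has more than $\sigma n$ medium neighbors;
\item[(F3)] its light neighbors contain more than $\tau_jn^r$ copies of $K_r$ in $H_0$.
\end{itemize}

For anchors $a$ and $b$, let $\mathbf A_{ab}$ be the matrix indexed by $\widehat S_a\times\widehat S_b$ with entries $\mathbf 1[e\sim f]-\rho(Q_a,Q_b)$, and let $\|\mathbf A_{ab}\|$ be its operator norm. An anchor $a$ is \emph{bad} if at least one of the following holds, where $b$ ranges over the anchors with $b\not\sim a$:
\begin{itemize}
\item[(B1)] $a$ is off, or an end of $a$ has degree more than $d$ in $G[U]$, or $Q_a$ contains more than $D$ anchors;
\item[(B2)] $q\sum_b\rho(Q_a,Q_b)>D$;
\item[(B3)] $\rho(Q_a,Q_b)>1-1/D$ for some $b$;
\item[(B4)] $\|\mathbf A_{ab}\|>\xi_0n$ for some $b$ such that $(Q_a,Q_b)$ is close;
\item[(B5)] $S_a$ is not a matching, or $|S_a|<(1-2\eps)qn$;
\item[(B6)] more than $\eps qn$ vertices $(a,e)$ are faulty.
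\end{itemize}
The other anchors are \emph{good}. For a good anchor $a$, let $S'_a$ consist of the first $(1-3\eps)qn$ edges $e\in S_a$, in a fixed order of $E(G)$, for which $(a,e)$ is not faulty.

\begin{claim}\label{cl:color}
For every outcome of a trial, some subset of $\bigcup_{a\text{ good}}S'_a$ that misses at most $\eps qn$ edges of each $S'_a$ has a coloring with at most $\kappa d^2n$ colors that is $(0,t)$-relaxed strong in $G$.
\end{claim}
\begin{proof}
For each good anchor $a$, split $\{a\}\times S'_a$ into $q$ blocks of equal size. Let $H$ be the subgraph of $H_0$ induced by all the blocks, with the edges between different blocks of the same anchor removed. The blocks are cliques, and $H$ has maximum degree at most $K_jn$.

As partners of a block of $a$, take all blocks of the good anchors $b\not\sim a$ for which $(Q_a,Q_b)$ is close, with the numbers $\rho(Q_a,Q_b)$. As (B2) fails, these numbers sum to at most $D$, and there are at most $D/\zeta=h$ partners. As (B3) and (B4) fail, (H1) holds.

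If $(a,e)\in V(H)$, then $x(a,e)>0$. So all anchors in $\mathcal K(a,e)$ are off and have no blocks. Hence each neighbor of $(a,e)$ in $H$ outside its block and the partners is medium or light. Since $(a,e)$ is not faulty, (H2) holds. Let $\phi$ be the partial $n$-coloring of $H$ given by Lemma~\ref{lem:blocks}.

Delete from $G[U]$ the vertices of degree more than $d$. The remaining induced subgraph of $G$ contains all good anchors, and by hypothesis it has a strong edge coloring $\psi$ with at most $\kappa d^2$ colors. For each edge $e$ such that $\phi$ colors some vertex $(a,e)$, choose one such $a$ and give $e$ the color $(\psi(a),\phi(a,e))$.

Let $e$ and $f$ be distinct edges of the same color, with chosen anchors $a$ and $b$. If $a\ne b$, then $a\not\sim b$. Since $(a,e)$ and $(b,f)$ are not adjacent in $H$, it follows that $e\not\sim f$. If $a=b$, then $e$ and $f$ are disjoint and come from different blocks of $a$. For a given $e$, there are at most $q-1=t$ edges $f$ of this second kind.
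\end{proof}

\begin{claim}\label{cl:bad}
Let $Q$ be a cell. Averaged over $a\in Q$ and $j\in[1,J]$, the probability that $a$ is bad in a trial of type $j$, given that it is an anchor, is at most $12\eps+p^2\iota_i(Q)$.
\end{claim}
\begin{proof}
We condition throughout on $a$ being an anchor. Each edge $b\not\sim a$ in a cell is then an anchor with probability $p^2$. For pairwise non-conflicting edges $b$, these events are independent. We bound the six probabilities in turn, using Markov's inequality without further mention.

\smallskip
(B1) The expected number of anchors in $Q$ is at most $1+2\Delta p+2\Delta^2p^2\le\eps D$. Together with the choice of $d$, this shows that (B1) has probability at most $3\eps$.

\smallskip
(B2) The sum has expectation at most $p^2\sum_{Q'}|Q'|\rho(Q,Q')\le2d^2$. So (B2) has probability at most $\eps$.

\smallskip
(B3) On average over $a\in Q$, a cell $Q'$ has $(1-\rho(Q,Q'))|Q'|$ edges $b\not\sim a$. If $\rho(Q,Q')>1-1/D$, this is at most $2\rho(Q,Q')|Q'|/D$. So the average probability of (B3) is at most $4d^2/D\le\eps$.

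\smallskip
(B4) With probability at most $p^2\iota_i(Q)$, there is an anchor $b\not\sim a$ such that $(Q,Q_b)$ is close and not regular. Now fix $U$, and let $b\not\sim a$ be an anchor with $(Q,Q_b)$ regular. Write $g(e,f)=\mathbf 1[e\sim f]-\rho(Q,Q_b)$. Then
\[
\|\mathbf A_{ab}\|^4\le\operatorname{tr}\bigl((\mathbf A_{ab}\mathbf A_{ab}^{\mathsf T})^2\bigr)=\sum_{e,e'\in\widehat S_a}\ \sum_{f,f'\in\widehat S_b}g(e,f)g(e,f')g(e',f)g(e',f').
\]
Regularity implies that $|\sum_{e,f}g(e,f)u(e)w(f)|\le4\xi|Q||Q_b|$ for all functions $u$ on $Q$ and $w$ on $Q_b$ of absolute value at most $1$. Applying this for fixed $e',f'$, we see that the summand above has average at most $4\xi$ over $Q^2\times Q_b^2$. The two samples are independent and uniform. Allowing for the terms with $e=e'$ or $f=f'$, we get
\[
\EE\|\mathbf A_{ab}\|^4\le4\xi n'^4+3n'^3 .
\]
The expected number of anchors $b\not\sim a$ with $(Q,Q_b)$ close is at most $2d^2/\zeta$. Since $\xi$ is small and $n$ is large, (B4) has probability at most
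\[
p^2\iota_i(Q)+\frac{2d^2}{\zeta}\cdot\frac{4\xi n'^4+3n'^3}{(\xi_0n)^4}\le p^2\iota_i(Q)+\eps .
\]

(B5) The expected number of pairs of edges of $\widehat S_a$ with a common end is at most $2\Delta n'^2/|Q|=o(1)$. By \eqref{eq:load}, $\EE|\mathcal K(a,e)|\le D/\eta_j\le\eps^2k_j$. So with probability at least $1-\eps$, at most $\eps|T_a|$ edges $e\in T_a$ have $|\mathcal K(a,e)|>k_j$. Given such a set $U$, the variable $|S_a|$ has mean at least $(1-\eps)qn$. By Claim~\ref{cl:cov}, its variance is at most $qn+\nu_j(qn)^2\le\eps^3(qn)^2$. By Chebyshev's inequality, (B5) has probability at most $3\eps$ in total.

\smallskip
(B6) We show that each of (F1), (F2) and (F3) accounts on average for at most $\eps^2qn$ faulty vertices $(a,e)$. Then (B6) has average probability at most $3\eps$.

For (F1), note that for any edge $f$ the expected number of anchors $b\not\sim a$ with $f\in\widehat S_b$ is at most $p^2n'$. So the sum of the degrees of the vertices $(a,e)$ has expectation at most $n'(n'+2\Delta^2p^2n')\le3d^2n'^2$. The expected number of them satisfying (F1) is at most $3d^2n'^2/(K_jn)=\eps^2qn$.

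For (F2), fix $U$ and $e\in T_a$. Let $b\not\sim a$ be an anchor with $\eta_{j+1}\le\rho(e,T_b)<\eta_j$. By Claim~\ref{cl:cov},
\[
\EE\bigl[\mathbf 1[e\in S_a]\cdot|S_b\cap\Gamma(e)|\bigr]\le\frac{(qn)^2}{|T_a|}\bigl(\rho(e,T_b)+\nu_j\bigr)\le\frac{2(qn)^2}{|T_a|}\,\rho(e,T_b).
\]
Sum over $b$, take the expectation over $U$, and sum over $j$. The intervals $[\eta_{j+1},\eta_j)$ are disjoint, so by \eqref{eq:load} the result is at most $2D(qn)^2/|T_a|$. Hence, on average over $j$, the expected number of vertices $(a,e)$ satisfying (F2) is at most $2D(qn)^2/(J\sigma n)\le\eps^2qn$.

For (F3), fix $e\in T_a$ and write $\eta=\eta_{j+1}$. Let $B$ be the union of the sets $\Gamma(e)\cap T_{Q'}$ over the cells $Q'$ with $\rho(e,T_{Q'})<\eta$. It contains at most an $\eta$ fraction of every cell, so it is $(4\sqrt\eta/\theta)$-thin by Lemma~\ref{lem:spots}. All light neighbors of $(a,e)$ belong to
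\[
\widehat L=\{(b,f):b\text{ is an anchor},\ b\not\sim a,\ f\in\widehat S_b\cap B\}.
\]
Let $Z_1$ count the pairs of distinct members of $\widehat L$ with the same anchor. Let $Z_2$ count the $r$-subsets of $\widehat L$ whose anchors $b$ are pairwise non-conflicting and whose edges $f$ are pairwise conflicting. Using Lemma~\ref{lem:count} for $Z_2$, we have
\begin{align*}
\EE Z_1&\le\sum_{Q'}p^2|Q'|\Bigl(\frac{n'|B\cap Q'|}{|Q'|}\Bigr)^2\le2d^2\eta n'^2,\\
\EE Z_2&\le(p^2n')^r\,r^32^r\,\frac{4\sqrt\eta}{\theta}\,\Delta^{2r}\le\frac{4r^3\sqrt\eta}{\theta}(2d^2n')^r .
\end{align*}
If $(a,e)$ does not satisfy (F1), then its light neighbors contain at most $Z=Z_1(K_jn)^{r-2}+Z_2$ copies of $K_r$. Now $Z$ is independent of $\widehat S_a$, and $\EE Z\le C\sqrt\eta\,n^r$, where $C$ depends only on constants chosen before $\eta_{j+1}$. So the expected number of vertices $(a,e)$ satisfying (F3) but not (F1) is at most $n'C\sqrt\eta/\tau_j$. This is at most $\eps^2qn$ by the choice of $\eta_{j+1}$.

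\smallskip
Adding the six bounds proves the claim.
\end{proof}

\paragraph{One round.} Let $m$ be the least multiple of $J$ with $mp^2qn\ge1/I$. Then $m=O(\Delta^2)$ and $mp^2qn\le2/I$.

\begin{claim}\label{cl:round}
Some subset of the union of the targets has a coloring with at most $m\kappa d^2n$ colors that is $(0,t)$-relaxed strong in $G$, such that the number of colored edges in each cell $Q$ lies between $(1-18\eps-p^2\iota_i(Q))|Q|/I$ and $|Q|/I$.
\end{claim}
\begin{proof}
Perform $m$ independent trials, $m/J$ of each type. For a cell $Q$, let $N_Q$ be the total number of good anchors in $Q$ over all trials. Let $E_Q$ be the union of the corresponding sets $S'_a$, and put
\[
Y_Q=|E_Q|-\eps qnN_Q .
\]
Apply Claim~\ref{cl:color} to each trial, with disjoint sets of colors. If an edge gets several colors, keep one of them. Then at least $Y_Q$ edges of $Q$ are colored.

We first estimate $\EE Y_Q$. Let $C_Q$ be the sum of $|S_a\cap S_b|$ over all pairs of anchors in $Q$ that are distinct or come from different trials. Then $Y_Q\ge(1-4\eps)qnN_Q-C_Q$. By Claim~\ref{cl:bad},
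\[
qn\,\EE N_Q\ge\bigl(1-12\eps-p^2\iota_i(Q)\bigr)|Q|/I .
\]
In one trial, an edge $e\in T_Q$ lies on average in at most $p^2|Q|qn/|T_Q|\le p^2qn/\eps$ sets $S_a$. So pairs from different trials contribute at most $4|Q|/(\eps I)^2$ to $\EE C_Q$. Within one trial, the expected number of pairs of anchors in $Q$ is $O(1)$, and each pair shares on average at most $n'^2/|Q|=O(\Delta^{-2})$ edges. Hence $\EE C_Q\le4|Q|/(\eps I)^2+O(1)\le\eps|Q|/I$, and
\[
\EE Y_Q\ge\bigl(1-17\eps-p^2\iota_i(Q)\bigr)|Q|/I .
\]

A trial has at most $D$ good anchors in $Q$, so it affects $Y_Q$ by $O(1)$. Since $|Q|\ge\delta\Delta^2$, McDiarmid's inequality gives
\[
\PP\bigl(Y_Q<\EE Y_Q-\eps|Q|/I\bigr)\le\exp(-\Omega(\Delta^2)).
\]
Let $G^+$ be obtained from $G$ by making the vertex set of every spot a clique. Its maximum degree is $O(\Delta)$. The definition of $Y_Q$ does not involve the colorings of Claim~\ref{cl:color}. It uses only the choices made in Steps 1--3 at vertices and edges within a bounded distance of $Q$ in $G^+$. So each of these events is mutually independent of all but $\Delta^{O(1)}$ of the others, and by the local lemma we can avoid them all.

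Finally, if a cell $Q$ has more than $|Q|/I$ colored edges, uncolor all but $\lfloor|Q|/I\rfloor$ of them. For large $\Delta$ this preserves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Apply Claim~\ref{cl:round} at the levels $i=R,R-1,\dots,1$, in this order, with new colors each time. As the target of a cell, take the set of its edges that are still uncolored.

These targets are large enough. Indeed, a cell $Q$ of level $i$ is a union of classes of each finer partition, so each earlier round colored at most $|Q|/I$ of its edges. At least $(1-R/I)|Q|=\eps|Q|$ edges remain.

The number of colors used in all the rounds is at most
\[
Rm\kappa d^2n=\frac{(1-\eps)\kappa d^2}{p^2q}+O(1)=\frac{\kappa\Delta^2}{(1-\eps)q}+O(1)\le\Bigl(\frac\kappa q+\frac{\eps_0}2\Bigr)\Delta^2 .
\]
By Lemma~\ref{lem:cells} and the choice of $I$, the number of colored edges in a spot $P$ is at least
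\[
\frac RI(1-18\eps)(1-\eps)|P|-\frac{p^2}{I}\cdot\frac{2\Delta^2|P|}{\xi^2}\ge(1-21\eps)|P| .
\]
Since $4\theta+4\sqrt{21\eps}/\theta\le5\theta$, Lemma~\ref{lem:spots} shows that the uncolored edges of $G$ form a $5\theta$-thin set. By Claim~\ref{cl:thin}, they can be colored with at most $\eps_0\Delta^2/2$ further colors. We obtain a $(0,t)$-relaxed strong edge coloring of $G$ with at most $(\kappa/(t+1)+\eps_0)\Delta^2$ colors.
\end{proof}

\section{Summary}\label{sec:6}

For fixed $r\ge3$ and $t\ge0$, the largest $(0,t)$-relaxed strong chromatic index of a $K_r$-free graph with maximum degree $\Delta$ is $(\frac54+o(1))\Delta^2/(t+1)$. More generally, by Theorem~\ref{thm:transfer} and \eqref{eq:split}, in every hereditary class of bounded clique number the optimal asymptotic coefficient of $\Delta^2$ for $\chi'_{(0,t)}$ is exactly that for $\chi'_s$ divided by $t+1$.

We have not proved the asymptotic form of Conjecture~\ref{conj} for graphs with unbounded cliques. Theorem~\ref{thm:cliques} shows that a proof would have to use the fact that $t$ is small.

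\medskip
\noindent{\bf Problem 1.} Does $\chi'_{(0,1)}(G)\le(\frac58+o(1))\Delta^2$ hold for all graphs? For which $t\in[1,25]$ does the first bound of Theorem~\ref{thm:main} hold with no restriction on cliques?

\medskip
Theorem~\ref{thm:counter} shows that the error term for $t=1$ is at least linear in $\Delta$, whereas our proof gives only $o(\Delta^2)$.

\medskip
\noindent{\bf Problem 2.} Does every triangle-free graph satisfy $\chi'_{(0,1)}(G)\le\frac58\Delta^2+O(\Delta)$?

\end{document}
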